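\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\ext}{{\operatorname{ext}}}
\newcommand{\ess}{{\operatorname{ess}}}
\newcommand{\res}{{\operatorname{res}}}
\newcommand{\inner}[2]{\left( #1 \,\middle|\, #2 \right)}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
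\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Stability via compact decoupling]{Compact decoupling and exponential stability of port-Hamiltonian systems with dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear port-Hamiltonian systems on an interval in which dissipation enters through a closure relation, so that hyperbolic and parabolic behaviour are mixed. We allow all dissipative boundary conditions, measurable diffusion coefficients and Hamiltonian densities of bounded variation. We prove that the semigroup differs by compact operators from the direct sum of a multiplication semigroup, an explicit first order port-Hamiltonian semigroup, and zero. This yields a necessary and sufficient condition for exponential stability and a weak spectral mapping theorem. It also determines which systems inherit exponential stability from their extended operator.

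For constant coefficients the condition at high frequencies becomes a matrix test. As an application we show that an inhomogeneous thermoelastic Timoshenko beam is exponentially stable if and only if the difference of its two travel times is constant on a set of positive measure.
\end{abstract}

\maketitle

\section{Introduction}

Many linear models in one space dimension combine wave propagation with diffusion. Thermoelastic beams, viscous fluids, and networks of strings and heat conductors can all be written as a \emph{port-Hamiltonian system with dissipation}
\begin{equation}\label{eq:phs}
 \dot z = Lz \coloneqq \Big(P_1\partial+P_0+(G_1\partial+G_0)\,S\,(G_1^*\partial-G_0^*)\Big)\calH z
\end{equation}
on $L^2((0,1);\C^n)$. Here $\partial$ is the spatial derivative, and the boundary conditions may couple all components at both end points. A basic question about \eqref{eq:phs} is when the energy decays exponentially.

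Without the second order term the answer is known. Sufficient conditions can be found in \cite[Chapter~9]{JZ} and \cite{Schmid}. Characterizations were given by Trostorff and Waurick \cite{TW} for a class of densities $\calH$ that includes those of bounded variation, and by Kuettler and Waurick \cite{KW} for measurable densities. One would therefore like to reduce \eqref{eq:phs} to a first order system. Gl\"uck, Jacob, Meyer, Wyss and Zwart \cite{GJMWZ} used for this purpose the method of closure relations \cite{Villegas,ZGM}, which produces $L$ from a first order operator $A_\ext$ on a larger space. They proved that $L$ inherits exponential stability from $A_\ext$ if $G_1$ has rank $n$ \cite[Theorem~6.4]{GJMWZ}. This hypothesis says that every component diffuses, so it excludes all the models named above. For systems of mixed type, stability has been decided model by model, usually for particular boundary conditions.

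In this article we answer the question for every system \eqref{eq:phs} whose density has bounded variation. We assume nothing about the ranks of $P_1$ and $G_1$ or the multiplicities of the wave speeds. The coefficients $S$, $P_0$ and $G_0$ need only be bounded and measurable. The point is that $L$ is governed by a first order system which is smaller than the original one, rather than by $A_\ext$. From the coefficients and the boundary conditions we construct, by linear algebra, a multiplication operator $L_0$ and a first order port-Hamiltonian operator $L_1$. Our main result, Theorem~\ref{thm:decoupling}, states that
\[
 e^{tL}-\big(e^{tL_0}\oplus e^{tL_1}\oplus 0\big)\quad\text{is compact for every } t>0.
\]
It has the following consequences.
\begin{enumerate}[label=(\alph*)]
\item The semigroup is exponentially stable if and only if $L$ has no imaginary eigenvalue, $L_0$ has negative spectral bound, and the characteristic determinant of $L_1$ stays away from zero at large imaginary frequencies (Theorem~\ref{thm:stability}).
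\item The spectrum of $L$ determines that of $e^{tL}$, and hence the exact exponential decay rate (Theorem~\ref{thm:smt}).
\item In the setting of \cite{GJMWZ}, stability passes from $A_\ext$ to $L$ for all boundary conditions if and only if $L_1$ has no asymptotically undamped waves (Theorem~\ref{thm:inheritance}). For constant coefficients this is a Kalman rank condition.
\end{enumerate}

The thermoelastic rod shows what $L_1$ looks like. For
\[
 \ddot\varphi=\partial(\partial\varphi-\beta\theta),\qquad \dot\theta=\partial(S\partial\theta-\beta\dot\varphi),
\]
the operator $A_\ext$ describes two families of waves without internal damping, whereas $L_1$ describes the damped string $\ddot\varphi=\partial^2\varphi-\beta^2S^{-1}\dot\varphi$. The boundary conditions of $L_1$ are found by setting the temperature to zero at the end points and treating the heat flux there as a free parameter.

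The idea of decoupling thermoelastic systems modulo compact operators is due to Henry, Perissinitto and Lopes \cite{HPL}, and it was developed further in \cite{ABB,LZ}. In these works the elastic and the thermal equation have separate boundary conditions and separate energies. Here the two may be coupled at the boundary and through $\calH$. Our proof works with a duality identity and the div--curl lemma, and it needs no expansion of eigenvalues or eigenfunctions.

Section~\ref{sec:setting} introduces a normal form and the operators $L_0$ and $L_1$. The decoupling theorem is proved in Section~\ref{sec:decoupling}, and its consequences are drawn in Section~\ref{sec:stability}. Section~\ref{sec:explicit} makes the stability condition explicit, and Section~\ref{sec:applications} contains applications.

\section{Operator theoretic setting}\label{sec:setting}

Inner products $\inner{\cdot}{\cdot}$ are linear in the first argument. Unless stated otherwise they are taken in $\C^k$ or in $L^2=L^2((0,1);\C^k)$. The space variable is $\zeta$, a prime denotes $\partial=\partial_\zeta$, and $\re B\coloneqq(B+B^*)/2$. The spectral bound is denoted by $s(\cdot)$, and $\sup\emptyset=-\infty$.

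\subsection{The evolution equation and its normal form}

Let $P_1\in\C^{n\times n}$ be self-adjoint and let $G_1\in\C^{n\times r}$. Let $P_0,G_0,S,\calH$ be bounded measurable matrix functions with $\re P_0\le0$, $\re S\ge\nu$ and $\calH=\calH^*\ge\nu$ for some $\nu>0$. The state space carries the norm $\inner{\calH z}{z}^{1/2}$. In the variables $e\coloneqq\calH z$ and $q\coloneqq S(G_1^*\partial-G_0^*)e$, equation \eqref{eq:phs} reads
\begin{equation}\label{eq:closure}
 \begin{pmatrix}\calH^{-1}&0\\0&0\end{pmatrix}\partial_t\begin{pmatrix}e\\q\end{pmatrix}
 =\partial P_{1,\ext}\begin{pmatrix}e\\q\end{pmatrix}
 +\begin{pmatrix}P_0&G_0\\-G_0^*&-S^{-1}\end{pmatrix}\begin{pmatrix}e\\q\end{pmatrix},
\end{equation}
where $P_{1,\ext}\coloneqq\begin{psmallmatrix}P_1&G_1\\G_1^*&0\end{psmallmatrix}$. The second line is the closure relation. If we replace the lower right entry on the left by $I$, and $-S^{-1}$ by $0$, we get the first order system whose generator is $A_\ext$.

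Let $b_1,b_0$ be the values of $(e,q)$ at $1$ and $0$, taken modulo $\ker P_{1,\ext}$. A boundary condition is \emph{admissible} if it confines $(b_1,b_0)$ to a subspace which is maximal with the property $\inner{P_{1,\ext}b_1}{b_1}\le\inner{P_{1,\ext}b_0}{b_0}$. For invertible $P_{1,\ext}$ these are the boundary conditions of \cite[Proposition~6.3]{GJMWZ}.

We will work with the following normal form. The unknown is
\[
 x=(y,u,\theta,f)\in\C^{n_0}\times\C^{n_1}\times\C^{n_2}\times\C^{n_2},\qquad n_0,n_1,n_2\ge0,
\]
and the equations are
\begin{equation}\label{eq:normal}
 \dot y=(Bx)_y,\qquad
 M\partial_t\begin{pmatrix}u\\\theta\end{pmatrix}=\partial\begin{pmatrix}\Lambda u\\f\end{pmatrix}+\begin{pmatrix}(Bx)_u\\(Bx)_\theta\end{pmatrix},\qquad
 0=\theta'+(Bx)_f .
\end{equation}
In short, $\calM\dot x=\partial\calP x+Bx$ with $\calM\coloneqq\diag(I,M,0)$ and $\calP x\coloneqq(0,\Lambda u,f,\theta)$. One may think of $\theta$ as a temperature and of $f$ as its total flux. Let $d\coloneqq n_1+2n_2$, and let $\gamma x\in\C^{2d}$ consist of the values of $(u,\theta,f)$ at $1$ and at $0$. On $\C^{2d}$ we use the Hermitian form given by
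\[
 [\gamma x,\gamma\tilde x]\coloneqq\Big[\inner{\Lambda u}{\tilde u}+\inner{f}{\tilde\theta}+\inner{\theta}{\tilde f}\Big]_{\zeta=0}^{\zeta=1}.
\]
Orthogonal complements of spaces of boundary values always refer to this form. We assume throughout:
\begin{enumerate}[label=(\arabic*)]
\item\label{a1} The matrix $\Lambda$ is constant, self-adjoint and invertible.
\item $M\in L^\infty$ and $M=M^*\ge\nu$. The blocks $M_{uu}$ and $M_{\theta u}$ have bounded variation.
\item $B\in L^\infty$, $\re B\le0$ and $\re B_{ff}\le-\nu$.
\item\label{a4} The boundary condition is $\gamma x\in\calB$, where $\calB\subseteq\C^{2d}$ is a $d$-dimensional subspace on which $[b,b]\le0$.
\end{enumerate}
The form has signature $(d,d)$. Thus \ref{a4} says that $\calB$ is maximal non-positive, and it implies that $\calB^\perp$ is maximal non-negative.

\begin{proposition}[Normal form]\label{prop:normal}
If $\calH$ has bounded variation, then \eqref{eq:phs} with an admissible boundary condition is unitarily equivalent to a system \eqref{eq:normal} that satisfies \ref{a1}--\ref{a4}, with $n_2=\operatorname{rank}G_1$. If $P_{1,\ext}$ is invertible, then $n_0=0$, and $x$ and $(e,q)$ are related by a constant invertible matrix.
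\end{proposition}

\begin{proof}
The components of $q$ in $\ker G_1$ occur neither under a derivative nor in the boundary condition. The corresponding lines of \eqref{eq:closure} can be solved for them because $S^{-1}$ is coercive. The new matrix of order zero is a Schur complement, and its quadratic form is a restriction of the old one. So it is again dissipative with a uniformly negative lower right block. As we use nothing else about this matrix, we may assume that $G_1$ is injective.

We now make two substitutions of the form $(\text{old unknown})=Vx$, each followed by multiplication of the equation by $V^*$. First choose linear coordinates $(y,u,\theta)$ for $e$ such that $\theta=G_1^*e$ and such that, on $\{\theta=0\}$, one has $\inner{P_1e}{e}=\inner{\Lambda u}{u}$ with an invertible $\Lambda$. Then
\[
 \inner{P_1e}{e}=\inner{\Lambda u}{u}+2\re\inner{Fe}{\theta}
\]
for a constant matrix $F$, and $f\coloneqq q+Fe$ turns $P_{1,\ext}$ into $\calP$. If $P_{1,\ext}$ is invertible, then $G_1$ was injective from the start, $n_0=0$, and we are done.

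Otherwise let $\widehat M$ be the matrix of the energy density in the coordinates $(y,u,\theta)$, and replace $y$ by $\widehat M_{yy}^{-1/2}\big(\widehat M(y,u,\theta)\big)_y$. This turns $\widehat M$ into $\diag(I,M)$, where $M$ is a Schur complement of $\widehat M$ and hence has bounded variation. The second substitution depends on $\zeta$, but it satisfies $\calP V=V^*\calP=\calP$ and so does not affect the derivative term. Both substitutions preserve the inequality $\re B\le0$ and the block $B_{ff}$.
\end{proof}

If $G_1$ has rank $n$, then $n_0=n_1=0$ and the proof requires no regularity of $\calH$.

\subsection{The generator and its adjoint}

From now on $e=(y,u,\theta)$ denotes the state of \eqref{eq:normal}. The state space $X$ is $L^2$ with the norm $\norm{e}_X^2=\inner{\calM x}{x}$. Let $D\coloneqq\partial\calP$ on the domain of all $x\in L^2$ with $u,\theta,f\in H^1$ and $\gamma x\in\calB$. This operator is m-dissipative \cite[Theorem~7.2.4]{JZ}. Its adjoint is $-\partial\calP$ with the boundary condition $\gamma x\in\calB^\perp$.

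The domain of $L$ consists of those $e$ for which there is an $f$ with $x=(e,f)\in\dom(D)$ and $\theta'+(Bx)_f=0$. This $f$ is unique, and $Le$ is defined by $\calM(Le,0)=(D+B)x$. The next proof follows the idea of \cite[Theorem~2.2]{ZGM}.

\begin{proposition}\label{prop:generation}
The operator $L$ generates a contraction semigroup on $X$. Its adjoint is the operator of the same kind with the data $(-\Lambda,M,\Sigma B^*\Sigma,\Sigma\calB^\perp)$, where $\Sigma$ changes the sign of $f$.
\end{proposition}

\begin{proof}
Clearly $L$ is dissipative. We have the pointwise estimate
\begin{equation}\label{eq:diss}
 -\re\inner{Bx}{x}\ge\max\big\{0,\ \tfrac\nu2|f|^2-C|e|^2\big\}.
\end{equation}
Hence $\calM-B$ is coercive and $\calM-B-D$ is boundedly invertible. So $1-L$ is bijective, and $(1-L)^{-1}g$ is the $e$-component of $(\calM-B-D)^{-1}\calM(g,0)$. Taking the adjoint in $X$ replaces $B,D$ by $B^*,D^*$ in this formula. The substitution $\Sigma$ restores the normal form.
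\end{proof}

\subsection{The standing part and the hyperbolic part}

Set
\[
 M_1\coloneqq M_{uu},\quad K\coloneqq M_{\theta u}M_1^{-1},\quad M_2\coloneqq M_{\theta\theta}-KM_{u\theta},\quad w\coloneqq u+K^*\theta .
\]
Then $K$ has bounded variation and $\norm{e}_X^2=\inner{y}{y}+\inner{M_1w}{w}+\inner{M_2\theta}{\theta}$. We use the coordinates $(y,w,\theta)$ to identify $X$ with an orthogonal sum $X_0\oplus X_1\oplus X_2$.

\begin{definition}[$L_0$ and $L_1$]\label{def:parts}
\begin{enumerate}[label=(\alph*)]
\item The \emph{standing part} $L_0$ is the multiplication by $B_{yy}$ on $X_0$.
\item Let $Tv\coloneqq(0,v,0,K\Lambda v)$ for $v\in\C^{n_1}$, let $B_1\coloneqq T^*BT$, and let
\[
 \calB_1\coloneqq\big\{(v^1,v^0)\ \big|\ \big((v^1,0,f^1),(v^0,0,f^0)\big)\in\calB\text{ for some }f^1,f^0\in\C^{n_2}\big\}.
\]
The \emph{hyperbolic part} is the operator $L_1v\coloneqq M_1^{-1}(\Lambda v'+B_1v)$ on $X_1$. Its domain consists of all $v\in H^1$ with $\gamma v\coloneqq(v(1),v(0))\in\calB_1$.
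\end{enumerate}
\end{definition}

On $\C^{2n_1}$ we use the form $[\gamma v,\gamma\tilde v]_1\coloneqq\big[\inner{\Lambda v}{\tilde v}\big]_0^1$.

\begin{lemma}\label{lem:reduction}
The space $\calB_1$ is maximal non-positive, and $(\calB_1)^\perp=(\calB^\perp)_1$. The operator $L_1$ generates a contraction semigroup. The standing and hyperbolic parts of $L^*$ are $L_0^*$ and $L_1^*$.
\end{lemma}

\begin{proof}
Let $Z\subseteq\C^{2d}$ be the space of boundary values whose $\theta$-entries vanish. Then $Z^\perp\subseteq Z$ consists of those whose $u$-entries vanish as well. The quotient $Z/Z^\perp$ is $\C^{2n_1}$ with the form $[\cdot,\cdot]_1$, and $\calB_1$ is the image of $\calB\cap Z$ in it. The identity
\[
 \big((\calB\cap Z)+Z^\perp\big)^\perp=(\calB^\perp+Z^\perp)\cap Z=(\calB^\perp\cap Z)+Z^\perp
\]
gives $(\calB_1)^\perp=(\calB^\perp)_1$. So $\calB_1$ is non-positive and its complement is non-negative. Both have dimension at most $n_1$, and the dimensions add up to $2n_1$. Hence $\dim\calB_1=n_1$. Since $\re B_1\le0$, the operator $L_1$ is m-dissipative. For the data of $L^*$ the matrix $T$ becomes $\Sigma T$. Therefore $B_1$ becomes $B_1^*$, and $\calB_1$ becomes $(\calB^\perp)_1=(\calB_1)^\perp$.
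\end{proof}

\section{Compact decoupling}\label{sec:decoupling}

This section contains our main result. Write $U(t)\coloneqq e^{tL_0}\oplus e^{tL_1}\oplus0$.

\begin{theorem}[Decoupling]\label{thm:decoupling}
For every $t>0$ the operator $e^{tL}-U(t)$ is compact.
\end{theorem}

The proof needs two lemmas. Fix $\tau>0$ and set $Q\coloneqq(0,\tau)\times(0,1)$. The first lemma is a sidewise energy estimate, a familiar tool for waves with coefficients of bounded variation; compare \cite{CZ,Schmid}.

\begin{lemma}\label{lem:sidewise}
Let $v\in C^1([0,\tau];L^2)\cap C([0,\tau];H^1)$ and $g\coloneqq M_1\dot v-\Lambda v'$. Then
\[
 \sup_{\zeta\in[0,1]}\int_0^\tau|v(t,\zeta)|^2\dx t\le C\Big(\sup_{t}\norm{v(t)}_{L^2}^2+\norm{g}_{L^2(Q)}^2\Big).
\]
The constant depends on $M_1$ only through its upper and lower bounds and its variation.
\end{lemma}

\begin{proof}
First let $M_1$ be smooth, and set $N(\zeta)\coloneqq\int_0^\tau\inner{M_1v}{v}\dx t$. Pointwise we have
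\[
 \partial\inner{M_1v}{v}=\inner{M_1'v}{v}+\partial_t\inner{\Lambda^{-1}M_1v}{M_1v}-2\re\inner{\Lambda^{-1}g}{M_1v}.
\]
Therefore
\[
 |N'|\le C(1+|M_1'|)N+C\Big(|v(0,\cdot)|^2+|v(\tau,\cdot)|^2+\int_0^\tau|g|^2\dx t\Big).
\]
Apply Gronwall's inequality, starting from a point at which $N\le\int_0^1N$.

In general, mollify $M_1$. The mollified functions $M_\varepsilon$ obey the same bounds, have no larger variation, and converge to $M_1$ almost everywhere. Thus $M_\varepsilon\dot v-\Lambda v'\to g$ in $L^2(Q)$, and the estimate passes to the limit.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $\rho_k\in C^1([0,\tau];L^2)$ and $j_k\in C([0,\tau];H^1)$. Assume that $(\rho_k)$ is bounded in $C([0,\tau];L^2)$, that $g_k\coloneqq\dot\rho_k-j_k'$ is bounded in $L^2(Q)$, and that $j_k\rightharpoonup0$ in $L^2(Q)$. Then $\int_0^\tau\inner{j_k}{a_k}\dx t\to0$ for every bounded sequence $(a_k)$ in $H^1(0,\tau;L^2)$.
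\end{lemma}

\begin{proof}
Let $J_k(t)\coloneqq\int_0^tj_k$. Since $J_k'(t)=\rho_k(t)-\rho_k(0)-\int_0^tg_k$, the functions $J_k(t)$ are bounded in $H^1$, uniformly in $t$. For each $t$ they tend to $0$ weakly in $L^2$, hence in norm. The integral equals $\inner{J_k(\tau)}{a_k(\tau)}-\int_0^\tau\inner{J_k}{\dot a_k}\dx t$, and this tends to $0$ by dominated convergence.
\end{proof}

We also use the div--curl lemma of Murat and Tartar \cite{Murat}: if $a_k,b_k\rightharpoonup0$ in $L^2(Q;\C^2)$ and the sequences $\operatorname{div}a_k$ and $\operatorname{curl}b_k$ are bounded in $L^2(Q)$, then $a_k\cdot b_k\to0$ in the sense of distributions.

\begin{proof}[Proof of Theorem~\ref{thm:decoupling}]
Let $e_k(0)\rightharpoonup0$ in $X$ and $e_k(t)\coloneqq e^{tL}e_k(0)$. We must show that $e_k(\tau)-U(\tau)e_k(0)\to0$ in norm. By density we may assume that $e_k(0)\in\dom(L)$. Then $e_k\in C^1([0,\tau];X)$. The resolvent formula in the proof of Proposition~\ref{prop:generation} shows that $x_k=(e_k,f_k)$ belongs to $C([0,\tau];\dom(D))$.

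\emph{Step 1: The temperature tends to zero on average.}
We have $\frac{\mathrm d}{\mathrm dt}\norm{e_k}_X^2\le2\re\inner{Bx_k}{x_k}$. By \eqref{eq:diss}, the linear map $e(0)\mapsto x$ is therefore bounded from $X$ to $L^2(Q)$. Hence $x_k\rightharpoonup0$ in $L^2(Q)$. By \eqref{eq:normal}, $\theta_k'$ and $\dot y_k$ are bounded in $L^2(Q)$.

Let $E_N$ be the operator that averages over each of $N$ equal subintervals of $(0,1)$. Then $\norm{\theta-E_N\theta}_\infty\le N^{-1/2}\norm{\theta'}_{L^2}$. For each $t$ we have $e_k(t)\rightharpoonup0$, so $E_N\theta_k(t)\to0$ boundedly. Letting first $k$ and then $N$ tend to infinity gives
\begin{equation}\label{eq:theta}
 \int_0^\tau\norm{\theta_k(t)}_\infty^2\dx t\to0 .
\end{equation}
Note also that Lemma~\ref{lem:flux} applies to
\[
 \rho_k\coloneqq M(u_k,\theta_k),\qquad j_k\coloneqq(\Lambda u_k,f_k).
\]

\emph{Step 2: The standing part.}
Let $\eta_k(t)\coloneqq e^{(\tau-t)L_0^*}\big(y_k(\tau)-e^{\tau L_0}y_k(0)\big)$. This sequence is bounded in $H^1(0,\tau;L^2)$. Integrating the derivative of $\inner{y_k}{\eta_k}$ gives
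\[
 \norm{y_k(\tau)-e^{\tau L_0}y_k(0)}^2=\int_0^\tau\inner{B_{yu}u_k+B_{y\theta}\theta_k+B_{yf}f_k}{\eta_k}\dx t .
\]
The right hand side tends to $0$ by \eqref{eq:theta} and Lemma~\ref{lem:flux}.

\emph{Step 3: A duality identity for the hyperbolic part.}
The sequence $\delta_k\coloneqq w_k(\tau)-e^{\tau L_1}w_k(0)$ converges weakly to $0$ in $X_1$. Choose $v_k(\tau)\in\dom(L_1^*)$ with $\norm{v_k(\tau)-\delta_k}\le1/k$, and set $v_k(t)\coloneqq e^{(\tau-t)L_1^*}v_k(\tau)$. Then
\[
 M_1\dot v_k=\Lambda v_k'-B_1^*v_k,\qquad\gamma v_k\in(\calB_1)^\perp,\qquad v_k\rightharpoonup0\text{ in }L^2(Q).
\]
Lemma~\ref{lem:sidewise} yields
\begin{equation}\label{eq:vbound}
 \sup_k\sup_\zeta\norm{v_k(\cdot,\zeta)}_{L^2(0,\tau)}<\infty .
\end{equation}
Moreover, $\inner{\delta_k}{v_k(\tau)}_{X_1}=\int_0^\tau\frac{\mathrm d}{\mathrm dt}\inner{M_1w_k}{v_k}\dx t$. So $\delta_k\to0$ in norm once we show that this integral tends to $0$.

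We drop the index $k$ for a moment. Since $M_1\dot w=\Lambda u'+(Bx)_u$ and $w=u+K^*\theta$, we get
\[
 \frac{\mathrm d}{\mathrm dt}\inner{M_1w}{v}=[\gamma u,\gamma v]_1+\inner{\theta}{K\Lambda v'}+\inner{(Bx)_u}{v}-\inner{BTw}{Tv}.
\]
Consider the boundary term. By Lemma~\ref{lem:reduction} there are $p^1,p^0$, depending linearly on $\gamma v$, such that $\big((v(1),0,p^1),(v(0),0,p^0)\big)\in\calB^\perp$. As $\gamma x\in\calB$, it follows that
\[
 [\gamma u,\gamma v]_1=\inner{\theta(0)}{p^0}-\inner{\theta(1)}{p^1}.
\]
Thus the boundary values of $u$ and $f$, for which we have no estimate, drop out. In the second term we integrate by parts. This gives $-\inner{\theta'}{K\Lambda v}=\inner{(Bx)_f}{K\Lambda v}$, together with boundary terms and an integral against the measure $\mathrm dK$. Altogether,
\begin{equation}\label{eq:duality}
 \frac{\mathrm d}{\mathrm dt}\inner{M_1w}{v}=\inner{B(x-Tw)}{Tv}+R,\qquad |R|\le C\norm{\theta}_\infty\int_{[0,1]}|v|\dx\mu ,
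\end{equation}
where $\mu$ is the sum of $|\mathrm dK|$ and the unit masses at $0$ and $1$. By Fubini's theorem, \eqref{eq:theta} and \eqref{eq:vbound}, we have $\int_0^\tau|R_k|\dx t\to0$.

Next, $x-Tw=(y,\,-K^*\theta,\,\theta,\,f-K\Lambda u-K\Lambda K^*\theta)$. Hence
\[
 \inner{B(x-Tw)}{Tv}=\inner{\theta}{F_1v}+\inner{y}{F_2v}+\inner{f-K\Lambda u}{F_3v}
\]
with fixed matrix functions $F_1,F_2,F_3\in L^\infty(0,1)$. The time integral of the first term tends to $0$ by \eqref{eq:theta}. So does that of the second, by Lemma~\ref{lem:flux} for the pair $(M_1v_k,\Lambda v_k)$ and $a_k=\Lambda^{-1}F_2^*y_k$. It remains to prove
\begin{equation}\label{eq:slaving}
 \int_0^\tau\inner{f_k-K\Lambda u_k}{F_3v_k}\dx t\to0 .
\end{equation}

\emph{Step 4: Proof of \eqref{eq:slaving}.}
Both $\partial_t\rho_k-\partial j_k$ and $\partial_t(M_1v_k)-\partial(\Lambda v_k)$ are bounded in $L^2(Q)$. The div--curl lemma, applied entry by entry, shows that the matrix functions
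\[
 \Gamma_k\coloneqq\rho_k(\Lambda v_k)^*-j_k(M_1v_k)^*
\]
tend to $0$ as distributions on $Q$. Let $\psi\in C_c^\infty(0,\tau)$. By \eqref{eq:vbound} the functions $\int_0^\tau\psi\,\Gamma_k\dx t$ are bounded in $L^2(0,1)$, so they converge weakly to $0$ in this space. We may therefore multiply them by bounded measurable functions of $\zeta$. We multiply by the block row $(-K\ \ I)$ from the left and by $M_1^{-1}$ from the right. Observe that
\[
 (-K\ \ I)\rho_k=M_2\theta_k,\qquad(-K\ \ I)j_k=f_k-K\Lambda u_k .
\]
The term with $\theta_k$ tends to $0$ in $L^2(0,1)$ by \eqref{eq:theta} and \eqref{eq:vbound}. We conclude that
\[
 \int_0^\tau\psi\,(f_k-K\Lambda u_k)v_k^*\dx t\rightharpoonup0\quad\text{in }L^2(0,1).
\]
Testing against $F_3$ gives \eqref{eq:slaving} with the extra factor $\psi$. Removing this factor causes an error of at most $C\norm{1-\psi}_{L^2(0,\tau)}$, uniformly in $k$, because $(x_k)$ is bounded in $L^2(Q)$ and $(v_k)$ is bounded in $C([0,\tau];L^2)$. This proves \eqref{eq:slaving}.

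\emph{Step 5: The parabolic part.}
Let $\Pi$ be the orthogonal projection onto $X_0\oplus X_1$. So far we have shown that $\Pi e^{tL}-U(t)$ is compact for every $t>0$. By Proposition~\ref{prop:generation} and Lemma~\ref{lem:reduction} the same holds for $\Pi e^{tL^*}-U(t)^*$. Taking adjoints, we see that $(I-\Pi)e^{tL}\Pi$ is compact for every $t>0$.

By \eqref{eq:theta}, every subsequence has a further subsequence along which $(I-\Pi)e_k(t)\to0$ for some fixed $t\in(0,\tau)$. Along this subsequence
\[
 (I-\Pi)e_k(\tau)=(I-\Pi)e^{(\tau-t)L}\Pi e_k(t)+(I-\Pi)e^{(\tau-t)L}(I-\Pi)e_k(t)\to0 .
\]
Hence $(I-\Pi)e_k(\tau)\to0$, and the proof is complete.
\end{proof}

\section{Spectrum and stability of $L$}\label{sec:stability}

Let $\omega_0(A)$ and $\omega_\ess(A)$ denote the growth bound and the essential growth bound of the semigroup generated by $A$. We use two standard facts. First, $\omega_0(A)=\max\{\omega_\ess(A),s(A)\}$, and for $\beta>\omega_\ess(A)$ the spectrum in $\{\re\lambda\ge\beta\}$ consists of finitely many eigenvalues of finite algebraic multiplicity \cite[Corollary~IV.2.11]{EN}.

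The second is the Gearhart--Pr\"uss theorem \cite{Pruess}. On a Hilbert space, $e^{t\lambda}\notin\sigma(e^{tA})$ if and only if the resolvent of $A$ exists and is bounded on $\lambda+\frac{2\pi\ui}{t}\mathbb Z$. In particular, $\omega_0(A)\le\beta$ if the resolvent exists and is bounded on $\{\re\lambda\ge\beta\}$.

\subsection{The essential growth bound}

Let $\Phi_\lambda$ be the fundamental matrix of
\begin{equation}\label{eq:ode}
 \Lambda v'=(\lambda M_1-B_1)v
\end{equation}
with $\Phi_\lambda(0)=I$. Choose $W_1\in\C^{n_1\times2n_1}$ with kernel $\calB_1$, and define the entire function
\[
 \Delta(\lambda)\coloneqq\det\left(W_1\begin{pmatrix}\Phi_\lambda(1)\\I\end{pmatrix}\right).
\]
If $n_1=0$ we set $\Delta\coloneqq1$. Every solution of \eqref{eq:ode} satisfies
\begin{equation}\label{eq:balance}
 2\re\lambda\,\norm{v}_{X_1}^2-2\re\inner{B_1v}{v}=[\gamma v,\gamma v]_1\le C\,|\gamma v|\,|W_1\gamma v| .
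\end{equation}
The inequality holds because $\gamma v$ lies within distance $C|W_1\gamma v|$ of the non-positive space $\calB_1$. The next lemma concerns only the first order system. It is close to estimates in \cite{Lichtner,NRL,TW}, and we include the short proof.

\begin{lemma}\label{lem:determinant}
\begin{enumerate}[label=\upshape(\alph*)]
\item On every vertical strip, $\Phi_\lambda(\zeta)$, $\Phi_\lambda(\zeta)^{-1}$ and $\Delta(\lambda)$ are uniformly bounded. The zeros of $\Delta$ are the eigenvalues of $L_1$. At all other points of the strip, $\norm{(\lambda-L_1)^{-1}}\le C/|\Delta(\lambda)|$.
\item For every $a>0$ one has $\inf_{\omega\in\R}|\Delta(a+\ui\omega)|>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M_1$ be smooth and let $v$ solve \eqref{eq:ode}. Since $M_1\Lambda^{-1}M_1$ is self-adjoint, $\im\lambda$ does not occur in the pointwise derivative of $\inner{M_1v}{v}$. Thus
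\[
 \big|\partial\inner{M_1v}{v}\big|\le C(1+|\re\lambda|+|M_1'|)\inner{M_1v}{v}.
\]
Gronwall's inequality in both directions bounds $\Phi_\lambda^{\pm1}$ in terms of the variation of $M_1$. The general case follows by mollification. The statements on $L_1$ follow from variation of constants and Cramer's rule.

(b) If $\re\lambda=a$ and $|v(0)|=1$, then (a) and \eqref{eq:balance} bound $|W_1\gamma v|$ from below. Hence the smallest singular value of the matrix that defines $\Delta(\lambda)$ is bounded from below.
\end{proof}

We define
\begin{gather*}
 \calE\coloneqq\Big\{a\in\R\ \Big|\ \liminf_{|\omega|\to\infty}|\Delta(a+\ui\omega)|=0\Big\},\\
 \alpha_1\coloneqq\sup\calE,\qquad\alpha_0\coloneqq\esssup_{\zeta}s\big(B_{yy}(\zeta)\big).
\end{gather*}
By Cauchy's estimate, $\Delta$ is Lipschitz on vertical strips. So $\calE$ is a closed subset of $(-\infty,0]$. By Montel's theorem, every sequence $|\omega_k|\to\infty$ has a subsequence along which $\Delta(\cdot+\ui\omega_k)$ converges locally uniformly. The limit is not identically zero, by Lemma~\ref{lem:determinant}(b).

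\begin{theorem}\label{thm:essential}
One has $\omega_\ess(L)=\max\{\alpha_0,\alpha_1\}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:decoupling} it suffices to show that $\omega_\ess(L_j)=\alpha_j$ for $j=0,1$. The multiplication operator $L_0$ is bounded, so $\omega_0(L_0)=s(L_0)=\alpha_0$. It has no eigenvalue of finite multiplicity, so $\omega_\ess(L_0)=\alpha_0$.

Let $a\in\calE$. By Montel's and Hurwitz's theorems there are eigenvalues $\lambda_k$ of $L_1$ with $\re\lambda_k\to a$ and $|\im\lambda_k|\to\infty$. Hence $\omega_\ess(L_1)\ge\alpha_1$.

Now let $\beta>\alpha_1$. Since $\Delta$ is Lipschitz on strips, $|\Delta|$ is bounded from below on $\{\beta\le\re\lambda\le1\}$ outside a compact set. So the resolvent of $L_1$, which is compact, is bounded on $\{\re\lambda\ge\beta\}$ outside a compact set. Split off the finite-dimensional spectral subspace for the eigenvalues in this half plane. On the complementary subspace the growth bound is at most $\beta$ by the Gearhart--Pr\"uss theorem. Thus $\omega_\ess(L_1)\le\beta$.
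\end{proof}

\subsection{The spectrum determines the decay rate}

\begin{theorem}[Weak spectral mapping theorem]\label{thm:smt}
For all $a,\delta>0$ the resolvent of $L$ is bounded on the set of all $\lambda$ with $|\re\lambda|\le a$ and $\dist(\lambda,\sigma(L))\ge\delta$. Consequently,
\[
 \sigma(e^{tL})\setminus\{0\}=\overline{e^{t\sigma(L)}}\setminus\{0\}\quad\text{for all }t>0,\qquad\text{and}\qquad\omega_0(L)=s(L).
\]
\end{theorem}

\begin{proof}
Let $R(\lambda)\coloneqq(\lambda-L)^{-1}$ and $\tilde R(\lambda)\coloneqq(\lambda-L_0)^{-1}\oplus(\lambda-L_1)^{-1}\oplus0$. Their difference is the Laplace transform of $Z(t)\coloneqq e^{tL}-U(t)$. Let $\Pi_N$ be orthogonal projections of finite rank that converge strongly to $I$. By Theorem~\ref{thm:decoupling} and dominated convergence,
\[
 \int_0^\infty e^{-t}\norm{Z(t)-\Pi_NZ(t)\Pi_N}\dx t\to0 .
\]
The Riemann--Lebesgue lemma for matrix functions therefore gives
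\begin{equation}\label{eq:resolvents}
 \norm{R(1+\ui\omega)-\tilde R(1+\ui\omega)}\to0\qquad\text{as }|\omega|\to\infty .
\end{equation}

Suppose that $\norm{R(\lambda_k)}\to\infty$ for points $\lambda_k=a_k+\ui\omega_k$ of the given set. Then $|\omega_k|\to\infty$. We may assume that $a_k\to a_\infty$ and that $\Delta(\cdot+\ui\omega_k)\to\Delta_\infty\not\equiv0$. Choose a circle $\Gamma$ around $a_\infty$, of radius less than $\delta/2$, on which $\Delta_\infty$ has no zero. By Lemma~\ref{lem:determinant} and the boundedness of $L_0$, the operators $\tilde R(\mu+\ui\omega_k)$ are uniformly bounded for $\mu\in\Gamma$ and large $k$. By the resolvent identity, $I+(\mu-1)\tilde R(1+\ui\omega_k)$ has the uniformly bounded inverse $I-(\mu-1)\tilde R(\mu+\ui\omega_k)$. Now \eqref{eq:resolvents} and a Neumann series show that
\[
 R(\mu+\ui\omega_k)=R(1+\ui\omega_k)\big(I+(\mu-1)R(1+\ui\omega_k)\big)^{-1}
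\]
is uniformly bounded for $\mu\in\Gamma$ and large $k$. For large $k$, the closed disc bounded by $\Gamma+\ui\omega_k$ contains $\lambda_k$ and does not meet $\sigma(L)$. The maximum principle gives a contradiction.

If $e^{t\lambda}\notin\overline{e^{t\sigma(L)}}$, then $\lambda+\frac{2\pi\ui}t\mathbb Z$ has positive distance from $\sigma(L)$. So $e^{t\lambda}\notin\sigma(e^{tL})$ by the first part and the Gearhart--Pr\"uss theorem. The other inclusion holds for every $C_0$-semigroup. Comparing spectral radii gives $\omega_0(L)=s(L)$.
\end{proof}

For hyperbolic systems in one space dimension, theorems of this kind go back to \cite{NRL,Lichtner}; see also \cite{Renardy93} for an abstract criterion. What Theorem~\ref{thm:smt} adds is the whole class of systems of mixed type. In two space dimensions the equality $\omega_0=s$ can already fail for a wave equation with a first order perturbation \cite{Renardy94}.

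\begin{remark}
If the assumption $\re B\le0$ is dropped, then $B-c\calM$ satisfies it for large $c$. This change shifts each of $L$, $L_0$ and $L_1$ by $-c$. So Theorems~\ref{thm:decoupling}, \ref{thm:essential} and~\ref{thm:smt} remain true without that assumption.
\end{remark}

\subsection{Exponential stability}

We can now answer the question from the introduction.

\begin{theorem}[Characterization of exponential stability]\label{thm:stability}
The following assertions are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item The semigroup $(e^{tL})_{t\ge0}$ is exponentially stable.
\item One has $s(L)<0$.
\item The operator $L$ has no eigenvalue in $\ui\R$, and
\[
 \esssup_\zeta s\big(B_{yy}(\zeta)\big)<0,\qquad\liminf_{|\omega|\to\infty}|\Delta(\ui\omega)|>0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
``(i) $\Leftrightarrow$ (ii)'' This is contained in Theorem~\ref{thm:smt}.

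``(i) $\Leftrightarrow$ (iii)'' As $\calE$ is a closed subset of $(-\infty,0]$, the last condition in (iii) says that $\alpha_1<0$. By Theorem~\ref{thm:essential}, the two displayed conditions together say that $\omega_\ess(L)<0$. A contraction semigroup with negative essential growth bound is exponentially stable if and only if its generator has no imaginary eigenvalue.
\end{proof}

The eigenvalue condition does not involve $S$. For an imaginary eigenvalue, the energy balance of \eqref{eq:closure} forces $q=0$. So the eigenvectors are precisely the $z$ for which $(z,0)$ is an eigenvector of $A_\ext$, as observed in \cite[Theorem~3.2]{GJMWZ}.

\subsection{Inheritance of stability from $A_\ext$}

We return to the setting of \cite[Section~6]{GJMWZ} and determine how far the rank condition on $G_1$ can be relaxed.

\begin{theorem}\label{thm:inheritance}
Let $r\ge1$, let $P_{1,\ext}$ be invertible, and let $\calH$ have bounded variation. The following assertions are equivalent:
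\begin{enumerate}[label=\upshape(\roman*)]
\item For every admissible boundary condition, exponential stability of $(e^{tA_\ext})_{t\ge0}$ implies that of $(e^{tL})_{t\ge0}$.
\item For every admissible boundary condition, $(e^{tL})_{t\ge0}$ is exponentially stable as soon as $L$ has no eigenvalue in $\ui\R$.
\item There is a $c>0$ such that $-\re\inner{B_1v}{v}\ge c\,|v(0)|^2$ for all solutions $v$ of \eqref{eq:ode} with $\lambda\in\ui\R$ and $|\lambda|$ sufficiently large.
\end{enumerate}
\end{theorem}

\begin{proof}
``(iii) $\Rightarrow$ (ii)'' Here $n_0=0$. As in Lemma~\ref{lem:determinant}(b), inequality \eqref{eq:balance} gives $\liminf_{|\omega|\to\infty}|\Delta(\ui\omega)|>0$ for every $\calB$. Apply Theorem~\ref{thm:stability}.

``(ii) $\Rightarrow$ (i)'' Every imaginary eigenvalue of $L$ is an eigenvalue of $A_\ext$.

``(i) $\Rightarrow$ (iii)'' Suppose that (iii) fails. Then there are solutions $v_k$ of \eqref{eq:ode} for $\lambda=\ui\omega_k$, with $|\omega_k|\to\infty$ and $|v_k(0)|=1$, such that $[\gamma v_k,\gamma v_k]_1\to0$. We may assume that $\gamma v_k\to(v^1,v^0)$.

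The operator $A_\ext$ is itself of the form \eqref{eq:normal}, with $n_0=n_2=0$ and with $P_{1,\ext}$ in place of $\Lambda$. So Lemma~\ref{lem:determinant}, \eqref{eq:balance} and Theorem~\ref{thm:stability} apply to it. Consider the solutions of its eigenvalue equation for $\lambda\in\ui\R$, without boundary conditions, and write them in the coordinates $x=(u,\theta,f)$. They satisfy
\begin{equation}\label{eq:ext}
 |x(1)|\le C_0|x(0)|,\qquad[\gamma x,\gamma x]\ge0,
\end{equation}
where $C_0$ is independent of $\lambda$.

Choose $f^1\in\C^r$ with $|f^1|>C_0$, and set $b\coloneqq\big((v^1,0,f^1),(v^0,0,0)\big)$. Then $[b,b]=0$, and the form induced on $b^\perp/\C b$ has signature $(d-1,d-1)$. Let $\calB$ be the preimage of a negative definite subspace of dimension $d-1$. This is an admissible boundary condition. The only vectors $\tilde b\in\calB$ with $[\tilde b,\tilde b]\ge0$ are the multiples of $b$.

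Since $(v^1,v^0)\in\calB_1$, we have $\Delta(\ui\omega_k)\to0$. So $(e^{tL})_{t\ge0}$ is not exponentially stable, and by (i) neither is $(e^{tA_\ext})_{t\ge0}$. By Theorem~\ref{thm:stability}, the determinant of $A_\ext$ then has infimum $0$ in modulus on $\ui\R$. Hence there are solutions $x_k$ as in \eqref{eq:ext} with $|x_k(0)|=1$ and $\gamma x_k\to\tilde b\in\calB$. The second inequality in \eqref{eq:ext} makes $\tilde b$ a non-zero multiple of $b$. The first then gives $|f^1|\le C_0$, a contradiction.
\end{proof}

If $G_1$ has rank $n$, then $n_1=0$ and (iii) is void. In this case the implications from (iii) to (ii) and (i) need no regularity of $\calH$, and we recover \cite[Theorem~6.4]{GJMWZ}.

\section{Explicit criteria}\label{sec:explicit}

In this section we assume that the hyperbolic part is diagonal:
\[
 \Lambda=\diag(\varepsilon_j),\quad\varepsilon_j\in\{-1,1\},\qquad M_1=\diag(1/c_j).
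\]
If $M_1$ is constant, a constant substitution $v=V\tilde v$ achieves this. One may also use a Lipschitz matrix $V$ for which $V^*\Lambda V$ and $V^*M_1V$ have this form. It replaces $B_1$ by $V^*B_1V+V^*\Lambda V'$, where the second summand is skew-adjoint, and it changes $\Delta$ only by a non-zero constant factor.

\subsection{Limit problems}

Let
\[
 E_\omega(\zeta)\coloneqq\exp\Big(\ui\omega\int_0^\zeta\Lambda M_1\Big),\qquad B^\omega\coloneqq E_\omega^*B_1E_\omega .
\]
We call $(E,B^\infty)$ a \emph{limit pair} if, along some sequence $|\omega_k|\to\infty$, one has $E_{\omega_k}(1)\to E$ and $B^{\omega_k}\to B^\infty$ in the weak$^*$ topology of $L^\infty$.

\begin{proposition}\label{prop:limit}
A real number $a$ belongs to $\calE$ if and only if, for some limit pair, the following problem has a non-zero solution:
\[
 \Lambda Y'=(aM_1-B^\infty)Y,\qquad\big(EY(1),Y(0)\big)\in\calB_1 .
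\]
\end{proposition}

\begin{proof}
For $\lambda=a+\ui\omega$, the substitution $v=E_\omega Y$ turns \eqref{eq:ode} into $\Lambda Y'=(aM_1-B^\omega)Y$. The fundamental matrices of these equations are Lipschitz, uniformly in $\omega$. Consider a sequence that defines a limit pair. By the Arzel\`a--Ascoli theorem and the integral form of the equation, the fundamental matrices converge uniformly to that of the limit equation. Hence $\Delta(a+\ui\omega_k)$ converges to the characteristic determinant of the limit problem. Finally, every sequence $|\omega_k|\to\infty$ has a subsequence that defines a limit pair.
\end{proof}

\subsection{Constant coefficients}

Let $M_1$ and $B_1$ be constant. Obtain $B^\res$ from $B_1$ by setting the entry $(j,l)$ to zero whenever $\varepsilon_jc_j\ne\varepsilon_lc_l$. Let $\mathbb T$ be the closure of the group $\{e^{\ui\omega\Lambda M_1}\mid\omega\in\R\}$. By Kronecker's theorem, $\mathbb T$ is the torus determined by the integer relations among the numbers $\varepsilon_j/c_j$.

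\begin{corollary}\label{cor:constant}
\begin{enumerate}[label=\upshape(\alph*)]
\item The set $\calE$ consists of those $a\in\R$ for which there is an $E\in\mathbb T$ with
\[
 \det\left(W_1\begin{pmatrix}E\exp\big(\Lambda(aM_1-B^\res)\big)\\I\end{pmatrix}\right)=0 .
\]
In particular, the last condition in Theorem~\ref{thm:stability}(iii) holds if and only if, for $a=0$, this determinant has no zero on $\mathbb T$.
\item Assertion (iii) of Theorem~\ref{thm:inheritance} holds if and only if
\[
 \bigcap_{k=0}^{n_1-1}\ker\big((\re B^\res)(\Lambda B^\res)^k\big)=\{0\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By the Riemann--Lebesgue lemma, $B^\omega\to B^\res$ in the weak$^*$ topology. The group $e^{\ui\omega\Lambda M_1}$ returns arbitrarily close to $I$ for arbitrarily large $\omega$. So the limit pairs are exactly the pairs $(E,B^\res)$ with $E\in\mathbb T$.

(b) Let $\lambda=\ui\omega$ and $v=E_\omega Y$. Then $\inner{B_1v}{v}=\inner{B^\omega Y}{Y}$. As $|\omega|\to\infty$, the quadratic form $v(0)\mapsto-\re\inner{B_1v}{v}$ therefore converges to $-\re\inner{B^\res Y_\infty}{Y_\infty}$, where $Y_\infty(\zeta)=e^{-\zeta\Lambda B^\res}v(0)$. Since $\re B^\res\le0$, the limit form vanishes at $v(0)$ if and only if $(\re B^\res)Y_\infty\equiv0$. Now use the Cayley--Hamilton theorem.
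\end{proof}

Part (a) resembles the torus criterion for difference equations \cite[Section~9.6]{HV}. Part (b) is a counterpart of the Shizuta--Kawashima and Kalman conditions on the whole space \cite{BZ,SK}. Only waves of equal speed interact in $B^\res$, which explains why relations between wave speeds appear in the stability conditions of concrete models.

\section{Applications}\label{sec:applications}

\subsection{Wave-heat networks and viscous fluids}

\begin{example}
Consider a finite network of strings and heat conducting rods. At every inner vertex, let all velocities and temperatures agree and let the fluxes balance. At the outer vertices impose any admissible conditions. The strings may have coefficients of bounded variation, and the rods may have measurable ones. After mapping every edge to $(0,1)$ we get a system \eqref{eq:normal} with $n_0=0$, $K=0$ and $B_1=0$.

By Definition~\ref{def:parts}, $L_1$ is the network of the strings alone, \emph{clamped} at each inner vertex that meets a rod. The full network has the same essential growth bound as this one. For the system in \cite[Section~4]{GJMWZ}, $L_1$ is a string fixed at both ends. So there is no exponential decay, whatever the heat coefficient is. Polynomial rates for wave-heat systems are studied in \cite{BPS,Heymoss,NPS}.
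\end{example}

\begin{example}
The system $\dot y=\theta'$, $\dot\theta=(y+S\theta')'$ with a real $S\ge\nu$ describes viscous shallow water near rest, or a Kelvin--Voigt rod. Here $P_{1,\ext}$ is singular. With $f=y+S\theta'$ we get $n_1=0$ and $B_{yy}=-1/S$. Hence $\omega_\ess(L)=-1/\norm{S}_\infty$ for all admissible boundary conditions.
\end{example}

\subsection{The inhomogeneous thermoelastic Timoshenko beam}

Consider
\begin{equation}\label{eq:timoshenko}
\begin{aligned}
 \rho_1\ddot\varphi&=\big(\kappa_1(\varphi'+\psi)\big)',\\
 \rho_2\ddot\psi&=(\kappa_2\psi'-\beta\theta)'-\kappa_1(\varphi'+\psi),\\
 \rho_3\dot\theta&=(S\theta'-\beta\dot\psi)',
\end{aligned}
\end{equation}
with $\varphi=\psi=\theta=0$ at both end points. We assume that $\rho_1,\rho_2,\kappa_1,\kappa_2$ are Lipschitz, that $\rho_3,S\in L^\infty$, and that all six functions are real with a positive lower bound. The coupling constant $\beta$ is real and non-zero. The wave speeds and travel times are
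\[
 c_j\coloneqq\sqrt{\kappa_j/\rho_j},\qquad t_j(\zeta)\coloneqq\int_0^\zeta\frac{1}{c_j}\qquad(j=1,2).
\]
For constant coefficients, equality of the two speeds is the classical condition for exponential stability \cite{MR}. For related inhomogeneous beams, equality on the whole interval or on a subinterval is known to be sufficient \cite{AJMM,AKS}. The exact condition is different.

\begin{theorem}\label{thm:timoshenko}
The system \eqref{eq:timoshenko} is exponentially stable in its energy space if and only if $t_2-t_1$ is constant on a set of positive measure.
\end{theorem}

\begin{proof}
\emph{Normal form.} Let $u\coloneqq(\dot\varphi,\kappa_1(\varphi'+\psi),\dot\psi,\kappa_2\psi')$ and $f\coloneqq S\theta'-\beta u_3$. Then
\begin{align*}
 \rho_1\dot u_1&=u_2', & \kappa_1^{-1}\dot u_2&=u_1'+u_3,\\
 \rho_2\dot u_3&=u_4'-u_2-\beta S^{-1}(f+\beta u_3), & \kappa_2^{-1}\dot u_4&=u_3',\\
 \rho_3\dot\theta&=f', & 0&=\theta'-S^{-1}(f+\beta u_3),
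\end{align*}
with $u_1=u_3=\theta=0$ at the end points. This is \eqref{eq:normal} with $n_0=0$ and $K=0$.

For an eigenvector with eigenvalue $\ui\omega$, the energy balance gives $f+\beta u_3=0$. It follows successively that $\theta=0$, $u_3'=0$ and $u_3=0$. If $\omega\ne0$, then also $u_4=0$, $u_2=0$ and $u_1=0$. If $\omega=0$, we find that $\ker L$ is spanned by $u=(0,0,0,1)$ and $u=(0,1,0,\zeta)$.

Orthogonality to these two vectors says precisely that $u_2$ and $u_4$ come from functions $\varphi,\psi\in H_0^1$. So the energy space of \eqref{eq:timoshenko} is the invariant subspace $(\ker L)^\perp$, on which $L$ has no imaginary eigenvalue. By Theorem~\ref{thm:essential}, the system is exponentially stable if and only if $0\notin\calE$.

\emph{The limit problems.} The hyperbolic part consists of the first four equations with $f=0$. Set $Z_j\coloneqq\sqrt{\rho_j\kappa_j}$ and
\[
 v_j^\pm\coloneqq\tfrac1{\sqrt2}\big(Z_j^{1/2}u_{2j-1}\pm Z_j^{-1/2}u_{2j}\big),\qquad g\coloneqq\tfrac12\sqrt{Z_1/Z_2},\qquad\eta\coloneqq\frac{\beta^2}{2SZ_2}.
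\]
Then $v_j^++v_j^-=0$ at the end points, and
\begin{align*}
 c_1^{-1}\dot v_1^\pm&=\pm\partial v_1^\pm\pm gv_2^\pm+\dots,\\
 c_2^{-1}\dot v_2^\pm&=\pm\partial v_2^\pm\mp gv_1^\pm-\eta v_2^\pm+\dots
\end{align*}
The dots stand for bounded couplings between waves of opposite directions. In $B^\omega$ these carry the factors $e^{\pm\ui\omega(t_j+t_l)}$. Since $t_j+t_l$ is bi-Lipschitz, they vanish in every limit pair.

Along a sequence $|\omega_k|\to\infty$, let $\chi$ be the weak$^*$ limit of $e^{\ui\omega_k(t_2-t_1)}$ and let $E_j\coloneqq\lim e^{\ui\omega_kt_j(1)}$. Write $\chi^+\coloneqq\chi$ and $\chi^-\coloneqq\bar\chi$. For $a=0$, the problem in Proposition~\ref{prop:limit} is
\begin{gather*}
 \partial Y_1^\pm=-g\chi^\pm Y_2^\pm,\qquad\partial Y_2^\pm=g\overline{\chi^\pm}\,Y_1^\pm\pm\eta Y_2^\pm,\\
 Y_j^+(0)+Y_j^-(0)=0,\qquad E_j^2Y_j^+(1)+Y_j^-(1)=0 .
\end{gather*}
The function $\sum_j(|Y_j^+|^2-|Y_j^-|^2)$ vanishes at both end points and has the derivative $2\eta(|Y_2^+|^2+|Y_2^-|^2)$. Hence $Y_2^\pm=0$, and $Y_1^+=-Y_1^-$ is constant. So a non-zero solution exists if and only if $\chi=0$ and $E_1^2=1$.

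\emph{Conclusion.} Let $\ell\coloneqq t_2-t_1$. If $\ell$ is constant on a set $A$ of positive measure, then $|\int_Ae^{\ui\omega\ell}|=|A|$ for all $\omega$. So $\chi=0$ is impossible, and $0\notin\calE$.

Now suppose that all level sets of $\ell$ are null sets. Take $\omega_k\coloneqq k\pi/t_1(1)$, so that $e^{2\ui\omega_kt_1(1)}=1$. As in Wiener's lemma, dominated convergence gives for every $h\in L^2$
\[
 \frac1N\sum_{k=1}^N\Big|\int_0^1he^{\ui\omega_k\ell}\dx\zeta\Big|^2\to\iint_{\{\ell(\zeta)-\ell(\xi)\in2t_1(1)\mathbb Z\}}h(\zeta)\overline{h(\xi)}\dx\zeta\dx\xi .
\]
The domain of the double integral is a null set by Fubini's theorem. Let $h$ run through an orthonormal basis. A diagonal argument then gives a subsequence along which $e^{\ui\omega_k\ell}\rightharpoonup0$. After passing to a further subsequence we obtain a limit pair with $\chi=0$ and $E_1^2=1$. Thus $0\in\calE$.
\end{proof}

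\begin{remark}
For smooth coefficients, equality of the speeds on a set of positive measure is not sufficient, and equality on an interval is not necessary. To see this, let $A\subseteq[0,1]$ be closed, nowhere dense and of positive measure. Let $h\ge0$ be smooth and small in $C^1$, with zero set $A$, and real analytic on each complementary interval.

If $1/c_2-1/c_1=h$, then the speeds agree on $A$. But $t_2-t_1$ is strictly increasing, so the beam is not exponentially stable. If $1/c_2-1/c_1=h'$, then the speeds agree on no interval. But $t_2-t_1$ is constant on $A$, so the beam is exponentially stable.
\end{remark}

Two questions are not addressed here. The variation of $M_1$ and $K$ enters in Lemmas~\ref{lem:sidewise} and~\ref{lem:determinant} and in \eqref{eq:duality}, and we have not determined the weakest regularity under which Theorem~\ref{thm:decoupling} holds. Also, a compact difference carries no information on polynomial decay rates in the case $\omega_\ess(L)=0$. These would require a quantitative form of \eqref{eq:resolvents}.

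\begin{thebibliography}{99}

\bibitem{AJMM} M.~S. Alves, M.~A. Jorge Silva, T.~F. Ma, and J.~E. Mu\~noz Rivera. Non-homogeneous thermoelastic Timoshenko systems. \emph{Bull. Braz. Math. Soc.}, 48:461--484, 2017.

\bibitem{ABB} F.~Ammar-Khodja, A.~Bader, and A.~Benabdallah. Dynamic stabilization of systems via decoupling techniques. \emph{ESAIM Control Optim. Calc. Var.}, 4:577--593, 1999.

\bibitem{AKS} F.~Ammar-Khodja, S.~Kerbal, and A.~Soufyane. Stabilization of the nonuniform Timoshenko beam. \emph{J. Math. Anal. Appl.}, 327:525--538, 2007.

\bibitem{BPS} C.~Batty, L.~Paunonen, and D.~Seifert. Optimal energy decay in a one-dimensional coupled wave-heat system. \emph{J. Evol. Equ.}, 16:649--664, 2016.

\bibitem{BZ} K.~Beauchard and E.~Zuazua. Large time asymptotics for partially dissipative hyperbolic systems. \emph{Arch. Ration. Mech. Anal.}, 199:177--227, 2011.

\bibitem{CZ} S.~Cox and E.~Zuazua. The rate at which energy decays in a string damped at one end. \emph{Indiana Univ. Math. J.}, 44:545--573, 1995.

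\bibitem{EN} K.-J. Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem{GJMWZ} J.~Gl\"uck, B.~Jacob, A.~Meyer, C.~Wyss, and H.~Zwart. Stability via closure relations with applications to dissipative and port-Hamiltonian systems. arXiv:2212.12025.

\bibitem{HV} J.~K. Hale and S.~M. Verduyn Lunel. \emph{Introduction to Functional Differential Equations}. Springer, 1993.

\bibitem{HPL} D.~B. Henry, A.~Perissinitto, and O.~Lopes. On the essential spectrum of a semigroup of thermoelasticity. \emph{Nonlinear Anal.}, 21:65--75, 1993.

\bibitem{Heymoss} P.~Heymo\ss. Decay rates and domain dependence of a coupled wave-heat system with spatially dependent heat coefficients. arXiv:2609.03980.

\bibitem{JZ} B.~Jacob and H.~Zwart. \emph{Linear Port-Hamiltonian Systems on Infinite-dimensional Spaces}. Birkh\"auser, 2012.

\bibitem{KW} H.~Kuettler and M.~Waurick. Exponential stability of port-Hamiltonian systems with unstructured, measurable Hamiltonian densities. arXiv:2610.41326.

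\bibitem{LZ} G.~Lebeau and E.~Zuazua. Decay rates for the three-dimensional linear system of thermoelasticity. \emph{Arch. Ration. Mech. Anal.}, 148:179--231, 1999.

\bibitem{Lichtner} M.~Lichtner. Spectral mapping theorem for linear hyperbolic systems. \emph{Proc. Amer. Math. Soc.}, 136:2091--2101, 2008.

\bibitem{MR} J.~E. Mu\~noz Rivera and R.~Racke. Mildly dissipative nonlinear Timoshenko systems---global existence and exponential stability. \emph{J. Math. Anal. Appl.}, 276:248--278, 2002.

\bibitem{Murat} F.~Murat. Compacit\'e par compensation. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 5:489--507, 1978.

\bibitem{NRL} A.~F. Neves, H.~de~S. Ribeiro, and O.~Lopes. On the spectrum of evolution operators generated by hyperbolic systems. \emph{J. Funct. Anal.}, 67:320--344, 1986.

\bibitem{NPS} S.~Nicaise, L.~Paunonen, and D.~Seifert. Stability of abstract coupled systems. arXiv:2403.15253.

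\bibitem{Pruess} J.~Pr\"uss. On the spectrum of $C_0$-semigroups. \emph{Trans. Amer. Math. Soc.}, 284:847--857, 1984.

\bibitem{Renardy93} M.~Renardy. On the type of certain $C_0$-semigroups. \emph{Comm. Partial Differential Equations}, 18:1299--1307, 1993.

\bibitem{Renardy94} M.~Renardy. On the linear stability of hyperbolic PDEs and viscoelastic flows. \emph{Z. Angew. Math. Phys.}, 45:854--865, 1994.

\bibitem{Schmid} J.~Schmid. Stabilization of port-Hamiltonian systems with discontinuous energy densities. \emph{Evol. Equ. Control Theory}, 11, 2022.

\bibitem{SK} Y.~Shizuta and S.~Kawashima. Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation. \emph{Hokkaido Math. J.}, 14:249--275, 1985.

\bibitem{TW} S.~Trostorff and M.~Waurick. Characterisation for exponential stability of port-Hamiltonian systems. arXiv:2201.10367.

\bibitem{Villegas} J.~A. Villegas. \emph{A Port-Hamiltonian Approach to Distributed Parameter Systems}. PhD thesis, University of Twente, 2007.

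\bibitem{ZGM} H.~Zwart, Y.~Le~Gorrec, and B.~Maschke. Building systems from simple hyperbolic ones. \emph{Systems Control Lett.}, 91:1--6, 2016.

\end{thebibliography}

\end{document}
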